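\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Q}{\mathcal Q}
\newcommand{\E}{\mathcal E}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Af}{\mathbb A}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ss}{\mathsf S}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\inn}{inn}
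\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\numberwithin{equation}{section}

\title{Indices of integral near-integral fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A fusion category $\C$ is near-integral if all but one of its simple
objects lie in a fusion subcategory $\D$. We attach to every integral
category of this kind a doubly transitive permutation group of degree
$q=\FPdim(\C)/\FPdim(\D)$, and we describe $\C$ as an equivariantization
by this group. For representation categories of finite groups, $q$ is a
prime power by a theorem of Gagola. We show that for fusion categories
$q$ can be $r$, $r+1$ or $r^2+r+1$ for any prime power $r$, and also $15$.
If $\D$ is weakly group-theoretical, no other index occurs, with five
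possible exceptions. The smallest excluded index is $22$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
The smallest way to enlarge a fusion category $\D$ is to adjoin a single
simple object $\rho$. The resulting categories were studied by Dong, Chen
and Wang \cite{DCW} and by Dong and Schopieray \cite{DS}, who named them
\emph{near-integral}. The subcategory $\D$ is necessarily integral, and
\[
 \rho\otimes\rho\cong\bigoplus_{Y\in\Irr(\D)}\FPdim(Y)\,Y\oplus\kappa\rho
\]
for some $\kappa\geq0$. As in \cite{DS}, we write $\C=\C(\D,\kappa)$.
We call $q=\FPdim(\C)/\FPdim(\D)$ the \emph{index}. The Grothendieck ring
of $\C$ is determined by that of $\D$ and by $q$.

The model for the subject is the work of Gagola \cite{Gagola}. If
$\Rep(G)$ is near-integral, then $\D=\Rep(G/V)$ for an elementary abelian
normal subgroup $V$, so the index is a prime power. Prime powers appear
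again for the near-group categories with $\kappa=\FPdim(\D)-1$
\cite{Siehler,EGO}. Braided near-integral categories are described in
\cite{DS}. Recently Dong, Palcoux and Wang \cite{DPW} treated the case
where $\D$ is a nonpointed Tambara--Yamagami category; the integral
examples there have index $3$ or $9$. We consider the integral case for
an arbitrary subcategory $\D$.

Our first result is a structure theorem. Let a finite group $\Gamma$ act
on an indecomposable multifusion category
$\N=\bigoplus_{v,w\in\Sigma}\N_{vw}$, and let $\pi:\Sigma\to\Omega$ be a
surjection of $\Gamma$-sets with $|\Omega|\geq2$. An \emph{arc} is a pair
$(v,w)$ with $\pi(v)\neq\pi(w)$. We call the action \emph{sharp over
$\Omega$} if the following conditions hold.
\begin{enumerate}
\item[(S1)] The group $\Gamma$ is transitive on arcs.
\item[(S2)] The stabilizer of an arc $(v,w)$ is transitive on
$\Irr(\N_{vw})$.
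\item[(S3)] For $Y\in\Irr(\N_{vw})$, the twisted group algebra of the
stabilizer of $Y$, with the $2$-cocycle given by the action, is simple.
\end{enumerate}

\begin{theorem}\label{thm:structure}
Let $\C=\C(\D,\kappa)$ be an integral near-integral fusion category over
$\CC$ of index $q$. Then $q$ is an integer, and for some integer $m\geq1$,
\[
 \FPdim(\D)=m^2(q-1),\qquad \FPdim(\rho)=m(q-1),\qquad \kappa=m(q-2).
\]
There is a doubly transitive permutation group $K$ on a set $\Omega$ of
size $q$ such that $\C\simeq\N^K$ for an action of $K$ that is sharp over
$\Omega$. The order of a two-point stabilizer of $K$ divides $m^2$.

Conversely, if an action of $\Gamma$ on $\N$ is sharp over $\Omega$, then
$\N^\Gamma$ is near-integral of index $|\Omega|$. It is integral when
$|\Omega|\geq3$.
\end{theorem}

Every integer $q\geq2$ is the degree of a doubly transitive group, so
Theorem~\ref{thm:structure} does not by itself restrict the index. Our
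main result says which degrees occur. Put
\[
 \Q=\{r,\ r+1,\ r^2+r+1: r>1\text{ a prime power}\}\cup\{15\},\qquad
 \E=\{36,40,176,400,820\}.
\]

\begin{theorem}\label{thm:main}
Let $q\geq2$ be an integer.
\begin{enumerate}
\item If $q\in\Q$, then there is a group-theoretical near-integral fusion
category of index $q$.
\item If $q$ is the index of an integral near-integral fusion category
$\C(\D,\kappa)$ with $\D$ weakly group-theoretical, then $q\in\Q\cup\E$.
\end{enumerate}
In particular, among such categories every index from $2$ to $21$ occurs,
the index $22$ does not, and the set of indices has density zero.
\end{theorem}

The categories in part~(1) are built from the following actions.
\[
\begin{array}{c|c|c|c}
 q&\Gamma&\Sigma&\text{stabilizer of an arc}\\\hline
 r&\FF_r\rtimes\FF_r^\times&\FF_r&1\\
 r+1&\GL_2(r)&\FF_r^2\setminus\{0\}&1\\
 r^2+r+1&\SL_3(r)&\FF_r^3\setminus\{0\}&\FF_r^2\\
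 15&A_7\times C_3&15\text{ points}&A_4\times C_3
\end{array}
\]
The first two rows give near-integral categories directly, and the second
shows that Gagola's theorem fails for semisimple Hopf algebras. For the
last two rows, Section~\ref{sec:existence} gives a procedure that removes
the stabilizer by enlarging $\Gamma$ and $\Sigma$.

Part~(2) is proved in Section~\ref{sec:restrictions} and uses the
classification of finite simple groups. The obstruction is a parity. An
element reversing an arc forces the nonabelian composition factors of a
two-point stabilizer to come in pairs, apart from a few small groups
(Theorem~\ref{thm:parity}). In an almost simple doubly transitive group
the two-point stabilizer has at most one such factor.

Theorem~\ref{thm:main} leaves two points open. We do not decide the five
values in $\E$. Also, part~(2) assumes that $\D$ is weakly
group-theoretical. Etingof, Nikshych and Ostrik \cite{ENO} asked whether
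every fusion category of integer dimension has this property, and no
counterexample is known. Theorems~\ref{thm:structure}
and~\ref{thm:main}(1) need no such assumption.

\section{Preliminaries}\label{sec:preliminaries}
All categories are over $\CC$ and all groups are finite. Our general
reference is \cite{EGNO}. Integral fusion categories carry the spherical
structure with $\dim=\FPdim$.

\subsection{The Drinfeld center}
Let $\C$ be integral. Let $F:\Z(\C)\to\C$ be the forgetful functor, $I$
its right adjoint, and $\Ss$ the unnormalized $S$-matrix of $\Z(\C)$.

By \cite[Section~2]{Ostrik}, the simple summands $Z_\chi$ of $I(\one)$
correspond to the irreducible representations $\chi$ of
$K_0(\C)\otimes\CC$. They have trivial twist and dimension
$\FPdim(\C)/f_\chi$, where $f_\chi$ is the formal codegree. If $\chi$ is
one-dimensional, then
\begin{equation}\label{eq:character}
 f_\chi=\sum_{Y\in\Irr(\C)}|\chi(Y)|^2,\qquad
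 \Ss_{Z_\chi,Z}=\dim(Z_\chi)\,\chi(F(Z)).
\end{equation}
Two simple objects $Z,Z'$ centralize each other if and only if
$\Ss_{Z,Z'}=\dim(Z)\dim(Z')$ \cite[Proposition~2.5]{Mueger}.

The object $I(\one)$ is a connected \'etale algebra, and the counit
$FI(\one)\to\one$ is an algebra homomorphism. For each fusion subcategory
$\D\subset\C$, the algebra $I(\one)$ has a connected \'etale subalgebra of
dimension $\FPdim(\C)/\FPdim(\D)$ \cite[Theorem~4.10]{DMNO}.

\subsection{Multifusion categories and equivariantization}
\label{sec:multi}
Let $\N$ be an indecomposable multifusion category with unit
$\bigoplus_{v\in\Sigma}\one_v$, and put
$\N_{vw}=\one_v\otimes\N\otimes\one_w$. Each $\N_{vw}$ is an invertible
$(\N_{vv},\N_{ww})$-bimodule category, and restriction gives
$\Z(\N)\simeq\Z(\N_{vv})$. For simple $Y$ put
$d_Y=\FPdim(Y\otimes Y^*)^{1/2}$. Extended additively, this function is
multiplicative on composable pairs, and
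\[
 \delta=\sum_{Y\in\Irr(\N_{vw})}d_Y^2=\FPdim(\N_{vv})
\]
does not depend on $v,w$.

If $\Gamma$ acts on $\N$ and is transitive on $\Sigma$, then $\N^\Gamma$
is a fusion category. Its simple objects are indexed by the orbits of
pairs $(Y,\varpi)$. Here $Y\in\Irr(\N)$, and $\varpi$ is a simple module
over the twisted group algebra of the stabilizer $\Gamma_Y$; see
\cite[Section~4.15]{EGNO}.

\begin{lemma}\label{lem:dimension}
Suppose that $\Gamma$ is transitive on $\Sigma$, and let
$\pi:\Sigma\to\Omega$ be an equivariant surjection with $|\Omega|\geq2$.
Let $\D_\pi\subset\N^\Gamma$ be the fusion subcategory of objects
supported on the pairs $(v,w)$ with $\pi(v)=\pi(w)$. Then
\[
 \FPdim(\N^\Gamma)=|\Gamma|\,\delta=|\Omega|\FPdim(\D_\pi).
\]
There is exactly one simple object outside $\D_\pi$ if and only if the
action is sharp over $\Omega$.
\end{lemma}
\begin{proof}
The dimensions of the components of an equivariant object form a
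$\Sigma\times\Sigma$ matrix with constant row sums. The row sum is a
positive character of $K_0(\N^\Gamma)$, so it is $\FPdim$. Thus
$(Y,\varpi)$ has dimension $[\Gamma:\Gamma_Y]\dim(\varpi)d_Y/|\Sigma|$.
Since $\sum_\varpi\dim(\varpi)^2=|\Gamma_Y|$, the simple objects supported
on a $\Gamma$-stable set $P\subset\Sigma\times\Sigma$ contribute
$|\Gamma|\delta|P|/|\Sigma|^2$ to $\FPdim(\N^\Gamma)$. This gives both
equalities. Conditions (S1)--(S3) say that there is a single orbit of
pairs $(Y,\varpi)$ supported on arcs.
\end{proof}

Conversely, let $\C$ be a fusion category and let
$\Rep(\Gamma)\subset\Z(\C)$ be a Tannakian subcategory with regular
algebra $R$. The category $\N=\C_R$ of $R$-modules in $\C$ is multifusion
and carries an action of $\Gamma$. One has $\C\simeq\N^\Gamma$, and under
this equivalence $F$ sends $U\in\Rep(\Gamma)$ to $U\otimes\one_\N$
\cite[Section~4]{DGNO}. The unit of $\C$ is simple, so $\Gamma$ is
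transitive on $\Sigma$. Moreover,
\begin{equation}\label{eq:local}
 \Z(\N)\simeq\Z(\C)_R^0
\end{equation}
by \cite[Corollary~4.5]{Schauenburg}; see also \cite[Theorem~3.20]{DMNO}.
Here $\Z(\C)_R^0$ is the neutral component of the $\Gamma$-graded fusion
category $\Z(\C)_R$, whose equivariantization is $\Z(\C)$. In particular
$\Z(\N)$ has a simple unit, so $\N$ is indecomposable.

The class of weakly group-theoretical categories is closed under fusion
subcategories, dominant images, centers, group extensions and
equivariantizations \cite[Proposition~4.1]{ENO}. We need the following
case of a theorem of Natale.

\begin{theorem}[{\cite[Theorem~1.1]{Natale}}]\label{thm:natale}
If $\Z(\C)$ is integral and weakly group-theoretical, and $\Rep(\Gamma)$
is a maximal Tannakian subcategory, then $\Z(\C)_R^0$ is pointed.
\end{theorem}

\subsection{Near-integral categories}
Let $\C=\C(\D,\kappa)$, and put $N=\FPdim(\D)$ and $d=\FPdim(\rho)$. For
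$Y\in\D$ one has $Y\otimes\rho\cong\rho\otimes Y\cong\FPdim(Y)\rho$. The
object $\rho$ generates $\C$, so every proper fusion subcategory lies in
$\D$. We have $d^2=\kappa d+N$. With $m=d-\kappa>0$ this gives
\begin{equation}\label{eq:parameters}
 N=dm,\qquad q=\frac{N+d^2}{N}=1+\frac dm,\qquad \kappa d=(q-2)N.
\end{equation}

\section{The associated doubly transitive group}\label{sec:structure}
Throughout this section $\C=\C(\D,\kappa)$ is integral, so $d$ and $m$ are
positive integers. The next proposition was suggested by
\cite[Section~4]{DPW}, where the same central object $A$ leads to a
Tannakian subcategory when $\D$ is a Tambara--Yamagami category.

\begin{proposition}\label{prop:tannakian}
The index $q$ is an integer. There are a doubly transitive permutation
group $K$ on a set $\Omega$ of size $q$ and a Tannakian subcategory
$\Rep(K)\subset\Z(\C)$ such that $\Fun(\Omega)$ is a subalgebra of
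$I(\one)$.
\end{proposition}
\begin{proof}
The element $e=N^{-1}\sum_{Y\in\Irr(\D)}\FPdim(Y)Y$ is a central
idempotent of $K_0(\C)\otimes\CC$, and $e\rho=\rho$. The ideal generated
by $e$ has basis $e,\rho$. It has two characters, namely $\FPdim$ and the
character $\chi$ given by
\[
 \chi(Y)=\FPdim(Y)\quad(Y\in\D),\qquad \chi(\rho)=-m.
\]
Put $A=Z_\chi$. By \eqref{eq:character} and \eqref{eq:parameters},
\[
 \dim A=\frac{N+d^2}{N+m^2}=\frac dm=q-1.
\]
Since $\Z(\C)$ is integral, $q$ is an integer.

Every other irreducible representation of $K_0(\C)$ vanishes on $\rho$.
Its formal codegree is a formal codegree of $\D$, hence is at most $N$.
The corresponding summand of $I(\one)$ has dimension at least $q$. The
connected \'etale subalgebra $B\subset I(\one)$ of dimension $q$ must
therefore be $\one\oplus A$.

By adjunction $F(A)$ contains $\one$. Since $\dim A\leq d$, it cannot also
contain $\rho$. Thus $F(A)\in\D$, and \eqref{eq:character} gives
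$\Ss_{A,A}=(\dim A)^2$. So $A$ generates a symmetric subcategory of
$\Z(\C)$. This subcategory has trivial twist and positive dimensions, and
by Deligne's theorem \cite[Section~9.9]{EGNO} it is $\Rep(K)$ for a finite
group $K$.

A connected \'etale algebra in $\Rep(K)$ is the function algebra of a
transitive $K$-set, so $B=\Fun(\Omega)$ with $|\Omega|=q$. The action is
faithful because $B$ generates $\Rep(K)$. It is doubly transitive because
$B$ is the sum of two nonisomorphic simple objects.
\end{proof}

\begin{proposition}\label{prop:sharp}
Let $\Rep(\Gamma)\subset\Z(\C)$ be any Tannakian subcategory containing
$\Rep(K)$, and write $\C\simeq\N^\Gamma$ as in Section~\ref{sec:multi}.
Let $\Gamma$ act on $\Omega$ through its quotient $K$. Then there is an
equivariant surjection $\pi:\Sigma\to\Omega$ with $\D_\pi=\D$, and the
action is sharp over $\Omega$.
\end{proposition}
\begin{proof}
The counit restricts to an algebra homomorphism $F(B)\to\one$, that is, to
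an equivariant algebra homomorphism
$\Fun(\Omega)\otimes\one_\N\to\one_\N$. On the summand $\one_v$ it is
evaluation at a point $\pi(v)\in\Omega$. The map $\pi$ is equivariant,
hence surjective. By Lemma~\ref{lem:dimension}, $\D_\pi$ is a proper
subcategory of dimension $\FPdim(\C)/q=N$. Therefore $\D_\pi=\D$, and the
same lemma shows that the action is sharp.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The numerical statements follow from \eqref{eq:parameters} and
Proposition~\ref{prop:tannakian}. Apply Proposition~\ref{prop:sharp} with
$\Gamma=K$. For distinct $x,y\in\Omega$, Lemma~\ref{lem:dimension} gives
\[
 m^2q(q-1)=\FPdim(\C)=|K|\,\delta=q(q-1)|K_{xy}|\,\delta.
\]
Since $\delta$ is an algebraic integer, $|K_{xy}|$ divides $m^2$.

The converse is contained in Lemma~\ref{lem:dimension}. If $q\geq3$ is an
integer, then $\kappa d=(q-2)N\neq0$. So $d$ is rational and the category
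is integral.
\end{proof}

\section{Restrictions on the index}\label{sec:restrictions}
Call a simple group \emph{generic} if it is nonabelian and is not
isomorphic to
\[
 \PSL_2(7),\qquad A_6,\qquad\text{or}\qquad \Sp_4(2^f)\quad(f\geq2).
\]
Let $c(G)$ be the number of generic composition factors of $G$, counted
with multiplicity. We call $G$ \emph{even} if $c(L)$ is even for every
normal subgroup $L$ of $G$. Equivalently, $c$ is even on every factor of
one, and hence of any, chief series. Quotients of even groups are even.

\subsection{Transitive affine actions}
The special role of $\PSL_2(7)$ in the next lemma is known; compare
\cite{Baumeister,Byott}. We include a proof of the form we need.

We use Guralnick's classification \cite[Theorem~1]{Guralnick}. If a
nonabelian simple group $T$ has a subgroup of prime power index $p^a>1$,
then $(T,p^a)$ is one of
\begin{gather*}
 (A_{p^a},p^a),\qquad
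 \Bigl(\PSL_n(r),\frac{r^n-1}{r-1}\Bigr)\ \text{with $n$ prime},\\
 (\PSL_2(11),11),\qquad (M_{11},11),\qquad (M_{23},23),\qquad
 (\PSU_4(2),27).
\end{gather*}
For given $T$ and $p$ these subgroups form one conjugacy class, except for
$\PSL_n(r)$ with $n\geq3$ and for $\PSL_2(11)$. In those cases there are
two classes, of the same odd index. The number $p^a$ is the least index of
a proper subgroup of $T$, unless $(T,p^a)=(\PSL_2(7),8)$.

\begin{lemma}\label{lem:irreducible}
Let $V$ be a faithful irreducible $\FF_pG$-module. Suppose that $G$ acts
transitively on an affine space $\Af$ over $V$, by affine maps with the
given linear parts. Then $\soc(G)$ is a power of $\PSL_2(7)$, and it is
transitive on $\Af$ with solvable stabilizers.
\end{lemma}
\begin{proof}
A normal subgroup with a fixed point fixes all points, so it is trivial.
A $p'$-group always has a fixed point, so $O_{p'}(G)=1$. Also $O_p(G)=1$,
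since $V$ is faithful and irreducible. Hence
$M=\soc(G)=T_1\times\dots\times T_j$ with the $T_i$ nonabelian simple.

By Clifford's theorem, $V$ is semisimple over any product $L$ of some of
the $T_i$. If $L$ has a fixed point, its fixed set maps bijectively onto
$\Af/[V,L]$. This bijection commutes with the centralizer of $L$. So if a
subgroup centralizing $L$ has a fixed point, it has one in common with
$L$. By induction, if $T=T_i$ had a fixed point, then its normal closure
in $G$ would have one. Thus $T$ has no fixed point in $\Af$.

Put $\Af_i=\Af/V^T$. The group $T$ has no fixed point in $\Af_i$ either:
it would act on the fiber by translations, hence trivially, as it is
perfect. Since $T$ is subnormal in $G$, its orbits on $\Af$, and therefore
on $\Af_i$, have $p$-power length.

Let $P<T$ be the stabilizer of a point of $\Af_i$. A Sylow $p$-subgroup of
$T$ is transitive on $T/P$, so its coinvariants in $\FF_p[T/P]$ are
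one-dimensional. Hence the trivial module is the only simple quotient of
$\FF_p[T/P]$. The module $V/V^T$ is semisimple without trivial summands,
so $P$ fixes no nonzero vector in it. Thus $P$ fixes exactly one point of
$\Af_i$, and distinct $T$-orbits have nonconjugate stabilizers.

As $|\Af_i|$ is a power of $p$, Guralnick's classification shows that $T$
is transitive on $\Af_i$. But $T$ also acts nontrivially on the
$|\Af_i|-1$ nonzero vectors of $V/V^T$. Therefore $T\cong\PSL_2(7)$ and
$|\Af_i|=8$.

This action is doubly transitive, so the factors $T_k$ with $k\neq i$ act
trivially on $\Af_i$. Hence $M$ is transitive on $\prod_i\Af_i$, with
stabilizer $(C_7\rtimes C_3)^j$. Finally, the equivariant map
$\Af\to\prod_i\Af_i$ is injective because $V^M=0$, so it is bijective.
\end{proof}

\begin{lemma}\label{lem:affine}
Let $G$ act transitively by affine maps on a torsor $\Af$ over a finite
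abelian group $V$, with point stabilizer $G_0$. Then $c(G)=c(G_0)$.
\end{lemma}
\begin{proof}
If $V'\subset V$ is an invariant subgroup, then $G$ is transitive on
$\Af/V'$, and the stabilizer of a fiber is transitive on that fiber. By
induction on $|V|$ we may therefore assume that $V$ is an irreducible
$\FF_pG$-module. We may also assume that $G$ is faithful on $\Af$.

If $G$ contains a nontrivial translation, it contains $V$, and
$G=V\rtimes G_0$. Otherwise Lemma~\ref{lem:irreducible} gives $G=MG_0$
with $M=\soc(G)$ and $c(M)=c(M\cap G_0)=0$. In both cases $c(G)=c(G_0)$.
\end{proof}

\subsection{The parity theorem}
We need two results on simple groups. The first is the classification of
factorizations with isomorphic factors \cite[Proposition~3.3]{GLX},
combined with the description of these factorizations in \cite{LPS90}; see
also \cite[Lemma~5.2]{BPS}.

\begin{theorem}[\cite{GLX,LPS90}]\label{thm:factorization}
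Let $\bar G$ be almost simple with socle $T$. Suppose that $\bar G=HH'$,
where $H$ and $H'$ are isomorphic maximal subgroups not containing $T$.
Put $U=H\cap T$ and $U'=H'\cap T$. Then $T=UU'$, and one of the following
holds:
\begin{enumerate}
\item $T\cong A_6$ or $T\cong\Sp_4(2^f)$;
\item $T\cong M_{12}$ and $U\cap U'\cong\PSL_2(11)$;
\item $T\cong\mathrm P\Omega_8^+(r)$ and $U\cap U'\cong G_2(r)$.
\end{enumerate}
\end{theorem}

In cases (2) and (3) we have $c(U\cap U')=1$. For $r=2$, recall that
$G_2(2)'\cong\PSU_3(3)$.

\begin{lemma}[{\cite[Lemma~4.1]{HSTV}}]\label{lem:real}
Every nonabelian simple group $T$ has a nontrivial irreducible character
that extends to a rational-valued character of $\Aut(T)$.
\end{lemma}

The next lemma disposes of diagonal subgroups. Related statements on
factorizations with diagonal factors are in \cite{Baumeister,BP}, and the
graph in the proof follows \cite{BP}.

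\begin{lemma}\label{lem:diagonal}
Let $M=T_1\times\dots\times T_j$ be a normal subgroup of $G$, with all
$T_i$ isomorphic to a nonabelian simple group $T$. Let $\Sigma_1,\Sigma_2$
be $G$-sets on which $M$ is transitive. Suppose that every point
stabilizer in $M$ is a product of full diagonal subgroups, taken over a
partition of $\{1,\dots,j\}$ into classes of size at least two. Then $G$
is not transitive on $\Sigma_1\times\Sigma_2$.
\end{lemma}
\begin{proof}
The partition is constant on each $\Sigma_a$; call it $\mathcal P_a$. If
$u\in\Sigma_a$ and $i,k$ lie in one class of $\mathcal P_a$, then $M_u$
defines an isomorphism $\phi^u_{ki}:T_i\to T_k$. For $t=(t_i)\in M$,
\begin{equation}\label{eq:gauge}
 \phi^{tu}_{ki}=\inn(t_k)\,\phi^u_{ki}\,\inn(t_i)^{-1}.
\end{equation}
Form the bipartite multigraph with vertex set
$\mathcal P_1\sqcup\mathcal P_2$ and edges $1,\dots,j$, where $i$ joins
the two classes containing it. All degrees are at least two, so there is a
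cycle, possibly of length two.

Let $\gamma$ be a cycle and let $(v,w)\in\Sigma_1\times\Sigma_2$. Compose
the maps $\phi^v$ and $\phi^w$ alternately along $\gamma$. The result is
an element $h_\gamma(v,w)\in\Aut(T)$, defined up to conjugation and
inversion. Let $\theta$ be the character of $\Aut(T)$ from
Lemma~\ref{lem:real}. Since $\theta$ is real, the function
\[
 f(v,w)=\sum_\gamma\theta\bigl(h_\gamma(v,w)\bigr)
\]
is well defined, the sum being over all unoriented cycles. It is
$G$-invariant, because $G$ permutes the cycles.

Fix $(v,w)$ and put $f_\gamma(t)=\theta(h_\gamma(v,tw))$ for $t\in M$. By
\eqref{eq:gauge}, the variable $t_i$ occurs exactly once in
$h_\gamma(v,tw)$ if $i\in\gamma$, and does not occur otherwise. The
restriction of $\theta$ to $T$ is irreducible and nontrivial. So for
$i\in\gamma$, the orthogonality relations show that the average of
$f_\gamma$ over $t_i$ is $0$, and that of $f_\gamma^2$ is $1$.

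For two distinct cycles there is an edge lying in exactly one of them.
Hence the functions $f_\gamma$ are orthonormal and orthogonal to the
constants. Their sum is therefore not constant, so $f$ is not constant.
\end{proof}

\begin{theorem}\label{thm:parity}
Let a finite group $\hat G$ act on a complete bipartite graph,
transitively on ordered pairs of adjacent vertices. If the stabilizer
$\hat X$ of an edge is even, then $\hat G$ is even.
\end{theorem}
\begin{proof}
Let $\Sigma_1,\Sigma_2$ be the two parts, and let $G$ be the subgroup of
index two preserving each. Write $\hat X=\hat G_{\{v,w\}}$ with
$v\in\Sigma_1$ and $w\in\Sigma_2$, and choose $s\in\hat X$ interchanging
$v$ and $w$. We argue by induction on $|\Sigma_1|$. If $|\Sigma_1|=1$,
then $\hat G=\hat X$.

A normal subgroup of $\hat G$ acting trivially on the graph is normal in
$\hat X$, so $c$ is even on it. We may therefore assume that the action is
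faithful.

Suppose that $G$ has a nontrivial proper block $\beta\ni v$ in $\Sigma_1$.
The stabilizer of $\beta\cup s\beta$ satisfies the hypothesis on the
subgraph with parts $\beta$ and $s\beta$, with edge stabilizer $\hat X$.
It is even by induction. It is also an edge stabilizer for the action of
$\hat G$ on the translates of $\beta$. So $\hat G$ is even, again by
induction. We may now assume that $G$ is primitive on both parts.

It suffices to find a normal subgroup $M^*$ of $\hat G$ which is
transitive on edges, and such that $c$ is even on the chief factors of
$\hat G$ inside $M^*$. Indeed, $\hat G/M^*$ is then a quotient of
$\hat X$.

Let $L$ be the kernel of $G$ on $\Sigma_1$, and suppose that $L\neq1$.
Then $L$ is transitive on $\Sigma_2$, and $L\cap L^s=1$. So
$M^*=L\times L^s$ is transitive on edges. Each nonabelian chief factor of
$\hat G$ inside $M^*$ is the product of a chief factor of $G$ inside $L$
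and its $s$-conjugate. Thus $M^*$ has the required properties.

It remains to treat the case where $G$ is faithful and primitive on both
parts. Let $M=\soc(G)$, which is normal in $\hat G$. Note that $G_w$ is
transitive on $\Sigma_1$. We follow the O'Nan--Scott theorem \cite{LPS88}.

\emph{Abelian socle.} Here $G=M\rtimes G_w$, the $G_w$-module $M$ is
faithful and irreducible, and $\Sigma_1$ is an affine space over $M$. Let
$M^*=M\soc(G_w)$. It is the preimage of $\soc(G/M)$, so it is normal in
$\hat G$. By Lemma~\ref{lem:irreducible} it is transitive on edges, and
$c(M^*)=0$.

In the remaining cases $M=T_1\times\dots\times T_j$, with $T_i\cong T$
nonabelian simple.

\emph{Diagonal stabilizers.} Suppose that $M_v$ projects onto the factors
$T_i$; this includes the case of two minimal normal subgroups. Then $M_v$
and $M_w=M_v^s$ are as in Lemma~\ref{lem:diagonal}. This contradicts the
transitivity of $G$ on $\Sigma_1\times\Sigma_2$.

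\emph{Regular socle.} If $M_v=1$, then $G_w\cong G/M$ embeds in
$\Out(T)\wr S_j$ and is transitive on $|T|^j$ points. For no prime $p$
does $p^j$ divide $j!$. So $|T|$ divides $|\Out(T)|$, which is never the
case.

\emph{Almost simple or product action.} Here $M$ is minimal normal,
$M_v=\prod_iU_i$ and $M_w=\prod_iU_i'$, with $U_i,U_i'<T_i$. We identify
$\Sigma_1$ with $\prod_iT_i/U_i$. The images $H$ and $H'$ of
$N_{G_v}(T_1)$ and $N_{G_w}(T_1)$ in $\Aut(T_1)$ are maximal subgroups of
the image $\bar G$ of $N_G(T_1)$. They meet $T_1$ in $U_1$ and $U_1'$.

Since $G=MG_w$, the group $G_w$ permutes the $T_i$ transitively. An orbit
$O_1$ of $N_{G_w}(T_1)$ on $T_1/U_1$ is carried by $G_w$ to subsets
$O_i\subset T_i/U_i$, and $\prod_iO_i$ is $G_w$-invariant. Hence
$O_1=T_1/U_1$, that is, $\bar G=HH'$. Some element of $G_ws$ normalizes
$T_1$, and it sends $v$ to $w$. Therefore $H\cong H'$.

Theorem~\ref{thm:factorization}, applied to each factor, gives
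$T_i=U_iU_i'$. So $M$ is transitive on edges. If $T$ is not generic, then
$c(M)=0$. If $T$ is generic, then
\[
 c(M)=j=c\Bigl(\prod_i(U_i\cap U_i')\Bigr)=c(M\cap\hat X),
\]
which is even. Thus $M^*=M$ has the required properties.
\end{proof}

\subsection{The possible indices}

\begin{proposition}\label{prop:degrees}
Let $K$ be doubly transitive of degree $q$. If $c(K_{xy})$ is even for
distinct points $x,y$, then $q\in\Q\cup\E$.
\end{proposition}
\begin{proof}
We use the list of doubly transitive groups
\cite[Section~7.7]{DixonMortimer}. The affine groups have prime power
degree. The groups with socle $\PSL_2(r)$, $\PSU_3(r)$, ${}^2B_2(r)$ or
${}^2G_2(r)$ in their natural actions have degree one more than a prime
power. Those with socle $\PSL_3(r)$ have degree $r^2+r+1$. The degrees up
to $8$ and the degrees $11,12,15,23,24,28,36,176$ lie in $\Q\cup\E$.

The remaining groups are as follows. The last column gives the only
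possible nonabelian composition factor of $K_{xy}$, which occurs once.
\[
\begin{array}{c|c|c}
 \soc(K)&q&\text{factor of }K_{xy}\\\hline
 A_q,\ q\geq9&q&A_{q-2}\\
 \PSL_n(r),\ n\geq4&(r^n-1)/(r-1)&\PSL_{n-2}(r)\\
 \Sp_{2n}(2),\ n\geq4&2^{n-1}(2^n\pm1)&\Omega^{\pm}_{2n-2}(2)\\
 M_{22}&22&A_5\\
 \mathrm{Co}_3&276&\PSU_4(3)
\end{array}
\]
Thus $c(K_{xy})=1$, except in the second row when
\[
 (n,r)=(4,2),\ (4,3),\ (4,7),\ (4,9),\ (5,2).
\]
The corresponding degrees are $15,40,400,820,31$, and they lie in
$\Q\cup\E$.
\end{proof}

\begin{theorem}\label{thm:necessary}
Let $\C=\C(\D,\kappa)$ be integral of index $q$, with $\D$ weakly
group-theoretical. Then $q\in\Q\cup\E$.
\end{theorem}
\begin{proof}
First apply Proposition~\ref{prop:sharp} with $\Gamma=K$. The objects
supported on the diagonal of $\Sigma\times\Sigma$ form a fusion
subcategory of $\D$, and this subcategory is an equivariantization of
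$\N_{vv}$. So $\N_{vv}$ is weakly group-theoretical. By \eqref{eq:local},
$\Z(\C)$ is an equivariantization of a group extension of $\Z(\N_{vv})$.
Hence $\Z(\C)$ is weakly group-theoretical as well.

Now let $\Rep(\Gamma)$ be a maximal Tannakian subcategory containing
$\Rep(K)$, and let $\N$ and $\pi:\Sigma\to\Omega$ be the corresponding
data. By Theorem~\ref{thm:natale} and \eqref{eq:local}, $\Z(\N)$ is
pointed. Let $V$ be its abelian group of simple objects.

Fix an arc $(v,w)$ with stabilizer $X$. The functor $\Z(\N)\to\N_{vv}$ is
dominant, and $\N_{vw}$ is an indecomposable $\N_{vv}$-module category.
Therefore $V$ is transitive on $\Irr(\N_{vw})$, which is thus a torsor
over a quotient of $V$. Since $X$ acts on $\N$ by tensor autoequivalences,
it acts on this torsor by affine maps. The action is transitive by (S2).

By (S3), a point stabilizer has a simple twisted group algebra. Such a
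group is solvable by the theorem of Howlett and Isaacs \cite{HI}. So
Lemma~\ref{lem:affine} gives $c(X)=0$.

Put $x=\pi(v)$ and $y=\pi(w)$. By (S1), the setwise stabilizer
$\Gamma_{\{x,y\}}$ acts as in Theorem~\ref{thm:parity} on the complete
bipartite graph with parts $\pi^{-1}(x)$ and $\pi^{-1}(y)$. The edge
stabilizer contains $X$ with index two, so it is even. Hence
$\Gamma_{\{x,y\}}$ is even, and so is its quotient $K_{\{x,y\}}$. In
particular $c(K_{xy})$ is even, and Proposition~\ref{prop:degrees}
applies.
\end{proof}

\section{Group-theoretical categorifications}\label{sec:existence}

\subsection{Group-theoretical data}
A \emph{configuration over $\Omega$} consists of a finite group $\Gamma$
and a surjection of finite $\Gamma$-sets $\pi:\Sigma\to\Omega$, with
$|\Omega|\geq2$, such that $\Gamma$ is transitive on arcs. The actions
need not be faithful.

\begin{lemma}\label{lem:regular}
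If a configuration over $\Omega$ has trivial arc stabilizers, then there
is a group-theoretical near-integral fusion category of index $|\Omega|$.
\end{lemma}
\begin{proof}
Let $\N$ be the category of $\Sigma\times\Sigma$-graded vector spaces with
the matrix tensor product. The natural action of $\Gamma$ is sharp over
$\Omega$. So $\N^\Gamma$ is near-integral of index $|\Omega|$ by
Lemma~\ref{lem:dimension}. It is the group-theoretical category
$\C(\Gamma,1,\Gamma_v,1)$, where $v\in\Sigma$.
\end{proof}

\begin{example}\label{ex:basic}
The group $\FF_r\rtimes\FF_r^\times$ is regular on pairs of distinct
points of $\Sigma=\Omega=\FF_r$. This gives the index $r$.

Next let $\Sigma=\FF_r^2\setminus\{0\}$ and $\Omega=\mathbb P^1(\FF_r)$.
The arcs are the ordered bases, on which $\GL_2(r)$ is regular. This gives
the index $r+1$. A Singer cycle $\FF_{r^2}^\times$ is regular on $\Sigma$,
so it forms an exact factorization with $\Gamma_v$. The category therefore
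has a fiber functor. For $r=5$ we obtain a semisimple Hopf algebra of
dimension $480$ whose representation category is near-integral of
index~$6$.
\end{example}

\subsection{Removing the arc stabilizer}
Fix a configuration, an arc $(v,w)$ with stabilizer $X$, and an involution
$s\in\Gamma$ interchanging $v$ and $w$. We call $X$ \emph{balanced} if it
has an $s$-invariant subnormal series in which each factor is a free
$\FF_p\langle s\rangle$-module. The prime $p$ may vary from factor to
factor, and $p=2$ is allowed.

\begin{lemma}\label{lem:step}
Let $X_1\lhd X$ be $s$-invariant, with $X/X_1$ a free
$\FF_p\langle s\rangle$-module. Then there is a configuration over
$\Omega$ with group $V\rtimes\Gamma$, where $V$ is an
$\FF_p\Gamma$-module acting trivially on $\Omega$, with the following
property. The stabilizer $X'$ of some arc reversed by $s$ fits into an
$s$-equivariant exact sequence
\[
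 1\longrightarrow L\longrightarrow X'\longrightarrow X_1\longrightarrow1,
\]
where $L\subset V$ is a free $\FF_p\langle s\rangle$-module and the map to
$X_1$ is the projection to $\Gamma$. If $X$ acts trivially on $\Omega$,
one can take $L=0$.
\end{lemma}
\begin{proof}
Write $X/X_1=J\oplus sJ$, let $\phi:X\to J$ be the projection, and put
$\phi^s(h)=\phi(shs)$. Then $(\phi,\phi^s):X\to J\times J$ is surjective
with kernel $X_1$.

We will construct $V$ and an action of $V\rtimes\Gamma$ on a set
$\Sigma'=\bigsqcup_{u\in\Sigma}\Af_u$ over $\Sigma$ such that:
\begin{itemize}
\item[$(*)$] the set of $V$-orbits on $\Af_v\times\Af_w$ is a torsor over
$J\times J$, on which $X$ acts by translation through $(\phi,\phi^s)$.
\end{itemize}
Each $\Af_u$ will be a torsor over a quotient of $V$. Let $L$ be the
kernel of the action of $V$ on $\Af_v\times\Af_w$. By $(*)$, the group
$V\rtimes X$ is transitive on $\Af_v\times\Af_w$, so $\Sigma'\to\Omega$ is
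a configuration. For $b\in\Af_v$ the arc $(b,sb)$ is reversed by $s$, and
its stabilizer maps onto $X_1$ with kernel $L$. It remains to arrange
$(*)$ and to identify $L$.

\emph{The general case.} Let $X$ act on $J$ by translation through $\phi$.
The induced set $\Gamma\times_XJ$ is an equivariant family of $J$-torsors
$O_a$, indexed by the arcs $a=(a^-,a^+)$. The group $X$ acts on
$O_{(v,w)}$ through $\phi$, and on $O_{(w,v)}$ through $\phi^s$. Put
\[
 \Af_u=\prod_{a^+=u}O_a\times\prod_{a^-=u}J,\qquad V_0=\prod_aJ.
\]
The group $\Gamma$ permutes the coordinates of $V_0$. The coordinate $a$
acts by translation on every factor indexed by $a$.

In $\Af_v\times\Af_w$, each of the arcs $(v,w)$ and $(w,v)$ indexes two
factors, and every other arc indexes at most one. Taking differences
identifies the set of $V_0$-orbits with $O_{(v,w)}\times O_{(w,v)}$. Let
$V$ be a finite free $\FF_p\Gamma$-module with a surjection onto $V_0$,
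acting through $V_0$. Then $(*)$ holds.

Let $C_u$ be the translation space of $\Af_u$. We have an exact sequence
of $\FF_p\langle s\rangle$-modules
\[
 0\longrightarrow L\longrightarrow V\longrightarrow C_v\oplus C_w
 \longrightarrow J\oplus J\longrightarrow0.
\]
The last two terms are free because $s$ interchanges their summands, and
$V$ is free. The sequence therefore splits, and $L$ is free by the
Krull--Schmidt theorem.

\emph{The case where $X$ acts trivially on $\Omega$.} Choose a finite
field $\FF$ of characteristic $p$ with $|\FF|\geq\max(|\Omega|,|J|)$, and
an $\FF_p$-linear surjection $\tau:\FF\to J$. Let $\Theta$ be the set of
injections $\Omega\to\FF$. Let $W$ be the space of maps
$f=(f_1,f_2):\Theta\to\FF^2$, with $(gf)(\iota)=f(\iota\circ g)$. Put
\[
 W_x=\{f:f_2(\iota)=\iota(x)f_1(\iota)\text{ for all }\iota\in\Theta\},
 \qquad \lambda(f)=\tau\Bigl(\sum_\iota f_1(\iota)\Bigr).
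\]
Then $gW_x=W_{gx}$, and $W=W_x\oplus W_y$ for $x\neq y$. The map $\lambda$
is $\Gamma$-invariant and sends each $W_x$ onto $J$. The group $X$ acts
trivially on $W$.

We define a $(W\rtimes\Gamma)$-equivariant family of sets $\Af_{z,u}$,
indexed by $\Sigma\times\Sigma$. For pairs that are not arcs, put
\[
 \Af_{u,u}=W/(W_{\pi(u)}\cap\ker\lambda),\qquad
 \Af_{z,u}=W/W_{\pi(u)}\quad(z\neq u,\ \pi(z)=\pi(u)),
\]
with the natural actions. For arcs, choose a linear section
$\sigma:J\to W_{\pi(v)}$ of $\lambda$. Let $(f,h)\in W\times X$ act on
$\Af_{v,w}=W/W_{\pi(w)}$ by translation by $f+\sigma\phi(h)$. Inducing
from $W\times X$ to $W\rtimes\Gamma$ gives a torsor $\Af_{z,u}$ over
$W/W_{\pi(u)}$ for every arc $(z,u)$.

Now put $\Af_u=\prod_{z\in\Sigma}\Af_{z,u}$ and $V=\prod_{z\in\Sigma}W$.
Here $\Gamma$ acts on both $\Sigma$ and $W$, and the copy of $W$ indexed
by $z$ acts on the factors $\Af_{z,u}$.

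If $z\neq v,w$, then $W$ is regular on $\Af_{z,v}\times\Af_{z,w}$, because
$W=W_{\pi(v)}\oplus W_{\pi(w)}$. If $z=v$, then $W$ acts freely, and the
orbits form a torsor over
\[
 W/\bigl((W_{\pi(v)}\cap\ker\lambda)+W_{\pi(w)}\bigr)\cong J.
\]
The group $X$ acts on this torsor through $\phi$. Applying $s$ gives the
same statement for $z=w$, with $\phi^s$ in place of $\phi$. Hence $(*)$
holds and $L=0$.
\end{proof}

\begin{theorem}\label{thm:balanced}
If a configuration over $\Omega$ has a balanced arc stabilizer, then there
is a configuration over $\Omega$ with trivial arc stabilizers.
\end{theorem}
\begin{proof}
Let $X=X_0\rhd X_1\rhd\dots\rhd X_t=1$ be a series as in the definition,
and let $e$ be least such that $X_e$ acts trivially on $\Omega$. If $t>0$,
apply Lemma~\ref{lem:step} to $X_1$. The new stabilizer $X'$ is balanced:
take the preimages of $X_1,\dots,X_t$, followed by the trivial group.

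If $e>0$, this step lowers $e$ by one, since $V$ acts trivially on
$\Omega$. So we may assume $e=0$. We can then take $L=0$, which keeps
$e=0$ and lowers $t$ by one. After finitely many steps $t=0$.
\end{proof}

\subsection{The indices \texorpdfstring{$r^2+r+1$}{r2+r+1} and
\texorpdfstring{$15$}{15}}

\begin{proposition}\label{prop:examples}
There is a configuration with balanced arc stabilizer for
$|\Omega|=r^2+r+1$, where $r$ is any prime power, and for $|\Omega|=15$.
\end{proposition}
\begin{proof}
Let $\Gamma=\SL_3(r)$, $\Sigma=\FF_r^3\setminus\{0\}$ and
$\Omega=\mathbb P^2(\FF_r)$. The arcs are the linearly independent pairs,
and $\Gamma$ is transitive on them. The stabilizer of $(e_1,e_2)$ consists
of the maps $e_3\mapsto e_3+ae_1+be_2$. Let $s$ interchange $e_1$ and
$e_2$ and send $e_3$ to $-e_3$. It acts on $X\cong\FF_r^2$ by
$(a,b)\mapsto(-b,-a)$. So $X$ is a free module.

For the second case, let $A_7$ act doubly transitively on a set
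$\Sigma=\Omega$ of $15$ points. A point stabilizer is $\PSL_2(7)$. A
two-point stabilizer is a subgroup of order $12$ in it, hence is $A_4$.
Let $s\in A_7$ be an involution interchanging the two points.

The centralizer of an involution in $A_7$ has a normal Sylow $3$-subgroup,
so $A_7$ contains no $A_4\times C_2$. Hence $A_4\langle s\rangle\cong S_4$,
with $s$ a transposition. Thus $s$ acts nontrivially on the four-group
$O_2(A_4)$, which is therefore a free $\FF_2\langle s\rangle$-module, and
$s$ inverts $A_4/O_2(A_4)$.

Take $\Gamma=A_7\times C_3$, with $C_3$ acting trivially. Then
$X=A_4\times C_3$, and $s$ has eigenvalues $1$ and $-1$ on
$X/O_2(A_4)\cong\FF_3^2$. This is again a free module, so $X$ is balanced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Example~\ref{ex:basic} realizes the indices $r$ and $r+1$.
Proposition~\ref{prop:examples}, Theorem~\ref{thm:balanced} and
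Lemma~\ref{lem:regular} realize $r^2+r+1$ and $15$. This proves~(1), and
(2) is Theorem~\ref{thm:necessary}. The integers from $2$ to $21$ lie in
$\Q$, whereas $22\notin\Q\cup\E$. The set $\Q\cup\E$ has density zero
because the prime powers do.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP}
R.~W.~Baddeley and C.~E.~Praeger,
\emph{On primitive overgroups of quasiprimitive permutation groups},
J. Algebra \textbf{263} (2003), 294--344.

\bibitem{BPS}
R.~W.~Baddeley, C.~E.~Praeger, and C.~Schneider,
\emph{Transitive simple subgroups of wreath products in product action},
J. Aust. Math. Soc. \textbf{77} (2004), 55--72.

\bibitem{Baumeister}
B.~Baumeister,
\emph{Factorizations of primitive permutation groups},
J. Algebra \textbf{194} (1997), 631--653.

\bibitem{Byott}
N.~P.~Byott,
\emph{On insoluble transitive subgroups in the holomorph of a finite
soluble group}, J. Algebra \textbf{638} (2024), 1--31.

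\bibitem{DMNO}
A.~Davydov, M.~M\"uger, D.~Nikshych, and V.~Ostrik,
\emph{The Witt group of non-degenerate braided fusion categories},
J. Reine Angew. Math. \textbf{677} (2013), 135--177.

\bibitem{DixonMortimer}
J.~D.~Dixon and B.~Mortimer,
\emph{Permutation Groups}, Graduate Texts in Mathematics 163,
Springer, 1996.

\bibitem{DCW}
J.~Dong, G.~Chen, and Z.~Wang,
\emph{Fusion categories containing a fusion subcategory with maximal
rank}, J. Algebra \textbf{604} (2022), 107--127.

\bibitem{DPW}
J.~Dong, S.~Palcoux, and K.~Wang,
\emph{Grothendieck rings of near-Tambara--Yamagami fusion categories},
preprint (2026), arXiv:2610.35574.

\bibitem{DS}
J.~Dong and A.~Schopieray,
\emph{Near-integral fusion}, preprint (2024), arXiv:2407.15955.

\bibitem{DGNO}
V.~Drinfeld, S.~Gelaki, D.~Nikshych, and V.~Ostrik,
\emph{On braided fusion categories I},
Selecta Math. (N.S.) \textbf{16} (2010), 1--119.

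\bibitem{EGNO}
P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik,
\emph{Tensor Categories}, Math. Surveys Monogr. 205,
American Mathematical Society, 2015.

\bibitem{EGO}
P.~Etingof, S.~Gelaki, and V.~Ostrik,
\emph{Classification of fusion categories of dimension $pq$},
Int. Math. Res. Not. 2004, no.~57, 3041--3056.

\bibitem{ENO}
P.~Etingof, D.~Nikshych, and V.~Ostrik,
\emph{Weakly group-theoretical and solvable fusion categories},
Adv. Math. \textbf{226} (2011), 176--205.

\bibitem{Gagola}
S.~M.~Gagola, Jr.,
\emph{Characters vanishing on all but two conjugacy classes},
Pacific J. Math. \textbf{109} (1983), 363--385.

\bibitem{GLX}
M.~Giudici, C.~H.~Li, and B.~Xia,
\emph{Vertex-primitive $s$-arc-transitive digraphs of linear groups},
J. Pure Appl. Algebra \textbf{223} (2019), 5455--5483; arXiv:1710.09518.

\bibitem{Guralnick}
R.~M.~Guralnick,
\emph{Subgroups of prime power index in a simple group},
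J. Algebra \textbf{81} (1983), 304--311.

\bibitem{HI}
R.~B.~Howlett and I.~M.~Isaacs,
\emph{On groups of central type},
Math. Z. \textbf{179} (1982), 555--569.

\bibitem{HSTV}
N.~N.~Hung, A.~A.~Schaeffer Fry, H.~P.~Tong-Viet, and C.~R.~Vinroot,
\emph{On the number of irreducible real-valued characters of a finite
group}, J. Algebra \textbf{555} (2020), 275--288; arXiv:1905.10827.

\bibitem{LPS88}
M.~W.~Liebeck, C.~E.~Praeger, and J.~Saxl,
\emph{On the O'Nan--Scott theorem for finite primitive permutation
groups}, J. Austral. Math. Soc. Ser. A \textbf{44} (1988), 389--396.

\bibitem{LPS90}
M.~W.~Liebeck, C.~E.~Praeger, and J.~Saxl,
\emph{The maximal factorizations of the finite simple groups and their
automorphism groups}, Mem. Amer. Math. Soc. \textbf{86} (1990), no.~432.

\bibitem{Mueger}
M.~M\"uger,
\emph{On the structure of modular categories},
Proc. London Math. Soc. (3) \textbf{87} (2003), 291--308.

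\bibitem{Natale}
S.~Natale,
\emph{The core of a weakly group-theoretical braided fusion category},
Internat. J. Math. \textbf{29} (2018), 1850012; arXiv:1704.03523.

\bibitem{Ostrik}
V.~Ostrik,
\emph{Pivotal fusion categories of rank 3},
Mosc. Math. J. \textbf{15} (2015), 373--396.

\bibitem{Schauenburg}
P.~Schauenburg,
\emph{The monoidal center construction and bimodules},
J. Pure Appl. Algebra \textbf{158} (2001), 325--346.

\bibitem{Siehler}
J.~Siehler,
\emph{Near-group categories},
Algebr. Geom. Topol. \textbf{3} (2003), 719--775.

\end{thebibliography}
\end{document}
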